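# The Born–Oppenheimer approximation for crystals of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a lattice of quantum nuclei coupled to a gapped system of interacting electrons, we prove the time-dependent Born–Oppenheimer approximation for local observables, with an error independent of the number of sites. We also derive Newton's equations for the nuclei, and a Lieb–Robinson estimate on the scale of the speed of sound.

## 1. Introduction. Statement of results.

The theory of lattice vibrations in an insulator rests on the Born–Oppenheimer approximation [B-O]. The electrons stay in the ground state determined by the positions of the nuclei, and the energy of that state acts on the nuclei as a potential. The small parameter $\varepsilon$ is the square root of the mass ratio.

For a molecule, the time-dependent approximation was justified by Hagedorn [HA] for wave packets, and by Spohn and Teufel [S-T] for general states. Higher orders are treated in [H-J], [M-S] and [P-S-T]. These results estimate the wave function in norm, with constants depending on the number of nuclei. They give no information on a macroscopic crystal at a fixed value of $\varepsilon$.

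For extended systems, Bachmann, De Roeck and Fraas [B-D-F] proved an adiabatic theorem for local observables which is uniform in the volume (see also [M-T], [TE]). There the slow parameters are prescribed functions of time. To our knowledge, no volume-independent result is known when they are quantum variables, one per site, on which the electrons act in return.

This article proves such a result for lattice electrons with finite range couplings. Coulomb forces are not treated. The method comes from the work of Amour, Lévy-Bruhl and Nourrigat [A-L-N] on anharmonic chains. They measure an observable by its iterated commutators with the positions and momenta, and they show that these commutators obey a closed linear system. That system does not involve Planck's constant, which is here $\varepsilon$.

Let $\Lambda$ be a finite subset of $\mathbb Z^d$, with the sup distance and with balls $B(x,r)$. The Hilbert space is $\mathcal H=L^2(\mathbb R^\Lambda)\otimes\mathcal E$. The electronic space $\mathcal E$ describes a fixed number of fermionic modes, or a spin, at each site. An operator is *supported in* $X$ if it acts only on the nuclei and electrons of $X$ and, for fermions, is even. We take one nuclear coordinate per site; several coordinates would only add an index. With $Q_x=q_x$ and $P_x=-i\varepsilon\,\partial/\partial q_x$, set
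$$H(t)=\frac{\chi(t)}2\sum_{x\in\Lambda}P_x^2+U(Q)+H_e(Q).\tag{1.1}$$
Here $\chi$ is a fixed smooth real function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The nuclei are thus released smoothly. Theorem 1.4 shows that some preparation of this kind is necessary.

*Hypotheses on the crystal.* The constants below do not depend on $\Lambda$ or $\varepsilon$.

(H1) $U(q)=\frac12\sum u_{xy}q_xq_y$, where $u$ is real symmetric, $|u_{xy}|\le C_0$, and $u_{xy}=0$ for $|x-y|>r_0$. Moreover $H_e(q)=\sum_xH_x(q)$, where $H_x(Q)$ is self-adjoint and supported in $B(x,r_0)$, and $\|\partial^\alpha H_x(q)\|\le C_{|\alpha|}$ for all $\alpha$.

(H2) For every $q$, the lowest eigenvalue $E(q)$ of $H_e(q)$ is simple, and lies at distance at least $g>0$ from the rest of the spectrum.

(H3) One antiunitary operator on $\mathcal E$ (time reversal) commutes with all the $H_e(q)$.

Bounded anharmonic forces between nuclei may be included in $H_e$. Examples are band insulators with weakly modulated real hopping amplitudes, and their weakly interacting versions [D-S]. By (H2) and (H3), there is a smooth normalized ground state $\Omega(q)$ fixed by time reversal. All the products $\langle\Omega(q),\Omega(q')\rangle$ are then real. We set
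$$(\iota\phi)(q)=\phi(q)\Omega(q),\qquad h(t)=\frac{\chi(t)}2\sum_xP_x^2+U(Q)+E(Q).\tag{1.2}$$

Fix a sequence $(M_k)$. A unit Schwartz function $\phi$ is *admissible* if
$$\langle(1+Q_x^2+P_x^2)^k\rangle_\phi\le M_k\qquad\text{for all }x,k,$$
where $\langle A\rangle_\phi=\langle\phi,A\phi\rangle$. No clustering or semiclassical structure is required. We compare the solutions of
$$i\varepsilon\dot\psi_t=H(t)\psi_t,\quad\psi_0=\iota\phi,\qquad\qquad i\varepsilon\dot\phi_t=h(t)\phi_t,\quad\phi_0=\phi.\tag{1.3}$$
We fix $T>0$ and $r_1>0$. A *local observable* is an operator of norm at most $1$ supported in a ball of radius $r_1$.

**Theorem 1.1.** *Assume (H1)–(H3). For each $\kappa>0$ there is $C>0$ such that, for all finite $\Lambda$, all $\varepsilon\in\,]0,1]$, all admissible $\phi$, all local observables $A$ and all $t\in[0,T]$,*
$$\big|\langle A\rangle_{\psi_t}-\langle A\rangle_{\iota\phi_t}\big|\le C\varepsilon^{1-\kappa}.\tag{1.4}$$

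Up to $\kappa$, this is the rate known for one molecule. For $t\ge1$ both equations (1.3) are autonomous. The moment bounds propagate in both time directions, so $\phi_1$ may be any admissible state. The isometry $\phi_1\mapsto\psi_1$ is therefore a dressed version of $\iota$ for the time-independent problem.

*Classical motion.* For wave packets, the gap is needed only for bounded displacements. Let $0<\rho<\rho'$, and let $z(t)=(q(t),p(t))$ solve
$$\dot q=\chi(t)p,\qquad\dot p=-\nabla(U+E)(q),\tag{1.5}$$
with $|p_x(0)|\le C_0$ and $|q_x(t)|\le\rho$ on $[0,T]$. For a fixed normalized $\varphi\in C_c^\infty(\mathbb R)$, take
$$\phi(q)=\prod_x\varepsilon^{-1/4}\varphi\big(\varepsilon^{-1/2}(q_x-q_x(0))\big)\,e^{ip_x(0)q_x/\varepsilon}.\tag{1.6}$$

**Theorem 1.2.** *Assume (H1) and (H3), and assume (H2) only when $\max_x|q_x|\le\rho'$. Let $f$ be bounded and Lipschitz. There are $C,\varepsilon_0>0$, independent of $\Lambda$, such that for $\varepsilon\le\varepsilon_0$, $t\in[0,T]$, $x\in\Lambda$ and every local observable $A$ acting on the electrons only,*
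$$|\langle f(Q_x)\rangle_{\psi_t}-f(q_x(t))|+|\langle f(P_x)\rangle_{\psi_t}-f(p_x(t))|+|\langle A\rangle_{\psi_t}-\langle A\rangle_{\Omega(q(t))}|\le C\sqrt\varepsilon.$$

*The sound cone.* The time $t$ in (1.3) is the time $t/\varepsilon$ for the electrons. The usual Lieb–Robinson bound allows a signal to travel a distance of that order. In the states considered here it travels much less.

**Theorem 1.3.** *Assume (H1)–(H3). For all $\kappa>0$ and $n\ge1$ there is $C>0$, independent of $\Lambda$ and $\varepsilon$, with the following property. Let $A$ be a local observable. Let $\phi,\phi'$ be admissible states with the same reduced density matrix on the sites within distance $\varepsilon^{-\kappa}$ of the support of $A$. Then the corresponding solutions satisfy, for $t\in[0,T]$,*
$$|\langle A\rangle_{\psi_t}-\langle A\rangle_{\psi'_t}|\le C\varepsilon^n.$$

*Sudden release.* For a molecule, one may take $\chi\equiv1$ and start from $\iota\phi$. This is no longer so for a crystal.

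**Theorem 1.4.** *Let $d=3$ and replace $\chi$ by $1$. There is a model satisfying (H1)–(H3), a local observable $A$, and a sequence of data $(\varepsilon,\Lambda,\phi,t)$, with $\varepsilon\to0$, $t\to0$ and $\phi$ admissible for a fixed sequence $(M_k)$, along which the left side of (1.4) stays bounded away from $0$.*

The main difficulty is the following. Elimination of the electrons adds to $h$ a correction of size $\varepsilon^2$ per site. Its effect on an observable is of order $\varepsilon$ times the number of sites in the light cone of $h$. Bounds based on the norm of the interaction give a cone of radius $\varepsilon^{-1}$, which makes this estimate useless. The commutator system of [A-L-N] gives a radius $\varepsilon^{-\kappa}$. In [A-L-N], that system is derived from Fourier integrability of the potential. We lack such information on $E$, which depends on all the coordinates, and we use instead a representation of $\Omega(q)$ by unitary transport.

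Section 2 concerns the electronic ground states. Section 3 reduces the problem to a bounded Hamiltonian. The commutators are studied in section 4, and the electrons are decoupled in section 5. Theorems 1.1 and 1.3 are proved in section 6, theorem 1.2 in section 7, and theorem 1.4 in the appendix.

## 2. Ground states of the electrons.

We write $\langle r\rangle=1+|r|$, and $X^D$ for the $D$-neighborhood of $X$. We use the Lieb–Robinson bound [L-R] in the following standard form (see [N-S-Y1], and [N-S-Y2] for fermions).

(LR) *Let $\Phi(t)=\sum_x\Phi_x(t)$, with $\Phi_x$ self-adjoint, norm continuous, supported in $B(x,r)$, $r\ge1$, and of norm at most $b$. Let $A$ be supported in $X$. If the terms not supported in $X^D$ are deleted, the Heisenberg evolution of $A$ during a time $\tau$ changes by at most*
$$C|X|\,\|A\|\exp\big(Cbr^d\tau-D/(2r)\big),\qquad C=C(d).$$

We also use the quasi-adiabatic generators of [H-W] and [B-M-N-S]. Fix a real even $\zeta\in C_c^\infty(]-g,g[)$ equal to $1$ near $0$, and define $W$ by
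$$\int W(s)e^{is\lambda}ds=i\,\frac{1-\zeta(\lambda)}\lambda.\tag{2.1}$$
Then $W$ is real and odd. The right side and all its derivatives are in $L^2$, so $\int\langle s\rangle^N|W(s)|ds<\infty$ for all $N$. Set
$$\Xi_y(q)=\int W(s)\,e^{isH_e(q)}\,\partial_yH_e(q)\,e^{-isH_e(q)}ds.$$
For a family $f=(f_x)$ of real Lipschitz functions of one variable, we write $f(q)=(f_x(q_x))_x$ and $(\iota_f\phi)(q)=\phi(q)\Omega(f(q))$.

**Proposition 2.1.** *One has $\partial_y\Omega=i\Xi_y\Omega$ and, for $|\alpha|\ge1$ and all $N$,*
$$\|\partial^\alpha\Omega\|+|\partial^\alpha E|\le C'_{|\alpha|},\qquad|\partial_y\partial_zE|\le C_N\langle y-z\rangle^{-N}.\tag{2.2}$$
*If $A$ is supported in $X$, $\phi$ is a unit Schwartz function and $f,\tilde f$ are two families as above, then*
$$|\langle A\rangle_{\iota_f\phi}-\langle A\rangle_{\iota_{\tilde f}\phi}|\le C_N\|A\|\sum_y\langle\operatorname{dist}(y,X)\rangle^{-N}\|(f_y-\tilde f_y)(Q_y)\phi\|.\tag{2.3}$$

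*Proof.* Since $\langle\Omega,\partial_y\Omega\rangle=0$, we have
$$\partial_y\Omega=-(H_e-E)^{-1}(\partial_yH_e-\partial_yE)\Omega,$$
which equals $i\Xi_y\Omega$ by (2.1). A derivative of $H_e$ contains a bounded number of terms. Duhamel's formula then gives $\|\partial^\alpha e^{isH_e}\|\le C\langle s\rangle^{|\alpha|}$, so all derivatives of $\Xi_y$ are bounded. Together with $\partial_zE=\langle\partial_zH_e\rangle_\Omega$, this proves the first bound in (2.2).

Apply (LR) to the interaction $H_e(f(Q))$ and the observable $(\partial_yH_e)(f(Q))$, for $|s|$ smaller than a small multiple of $\operatorname{dist}(y,X)$. For larger $|s|$, use the decay of $W$. We obtain
$$\|[\Xi_y(f(Q)),A]\|\le C_N\|A\|\langle\operatorname{dist}(y,X)\rangle^{-N}.\tag{2.4}$$
With constant $f$, this gives the second bound in (2.2), because
$$\partial_y\partial_zE=\langle\partial_y\partial_zH_e+i[\partial_zH_e,\Xi_y]\rangle_\Omega.$$

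Finally let $f^\sigma=f+\sigma(\tilde f-f)$ and $\Delta_y=(\tilde f_y-f_y)(Q_y)$. Then
$$\frac d{d\sigma}\langle A\rangle_{\iota_{f^\sigma}\phi}=i\sum_y\big\langle[A,\Delta_y\Xi_y(f^\sigma(Q))]\big\rangle_{\iota_{f^\sigma}\phi}.$$
Each term is at most $C\|A\|\,\|\Delta_y\phi\|$. If $y\notin X$, then $\Delta_y$ commutes with $A$ and (2.4) applies. This proves (2.3). ∎

## 3. Moments. Reduction to a bounded Hamiltonian.

For fixed $\Lambda$, the Hamiltonians of this section are quadratic up to a symbol bounded with all its derivatives. Their propagators preserve the Schwartz space, on which the computations are made.

**Proposition 3.1.** *Consider one of the following two cases.*

*(a) The Hamiltonian is $H(t)$ or $h(t)$, and $\mu=1$, $q(t)=p(t)=0$.*

*(b) The Hamiltonian is $\chi(t)\sum_xa_x(P_x)+V(Q)$, with $a_x,V$ real. Their derivatives of each order $\ge2$ are uniformly bounded, and $\sum_y\sup|\partial_x\partial_yV|\le C$. Here $\mu=\varepsilon$, and $(q(t),p(t))$ is a classical trajectory.*

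*For a solution $\Psi_t$, set*
$$N_x(t)=\mu+(Q_x-q_x(t))^2+(P_x-p_x(t))^2,\qquad m_k(t)=\max_x\langle N_x(t)^k\rangle_{\Psi_t}.$$
*Then $m_k(t)\le e^{C_k|t-s|}m_k(s)$. For $H(t)$, only (H1) is needed.*

*Proof.* Let $Y$ denote any of the operators $\sqrt\mu$, $Q_y-q_y(t)$, $P_y-p_y(t)$. Since $\varepsilon\le\mu$, the usual estimates for ladder operators and Hölder's inequality for the commuting $N_y$ give
$$\|Y_1\cdots Y_k\Psi_t\|^2\le C_km_k(t).$$

In both cases, the Heisenberg derivative of a $Y$ is a function $F$ of $Q$ alone or of $P$ alone. Its derivatives are bounded, and $\|F\Psi\|\le C\max_Y\|Y\Psi\|$. The derivative of $\langle N_x^k\rangle$ is a sum of expectations of products of $2k$ factors, one being an $F$ and the others being $Y$'s.

Apply Cauchy–Schwarz with $k$ factors on each side, and commute $F$ so that it acts last. A first commutator replaces $F$ and one $Y$ by $\varepsilon\le\mu$ times a bounded function. Each further commutator replaces a $Y$ by $\varepsilon\le\sqrt\mu$. Thus $|\frac d{dt}\langle N_x^k\rangle|\le C_km_k$, and Gronwall's lemma concludes. ∎

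By (2.2) and case (a), the states $\psi_t$ and $\phi_t$ in (1.3) have uniformly bounded moments on $[0,T]$.

*Cutoffs.* After a translation, $A$ is supported in $B(0,r_1)$. We may assume $\varepsilon$ small. For a small $\delta\in\,]0,1/4]$, to be chosen last, set
$$\ell=\varepsilon^{-\delta},\qquad L=\varepsilon^{-2},\qquad\Gamma=\Lambda\cap B(0,L).$$
We use two conventions.

- We write $a\prec b$ if $a\le C\ell^cb$, with an exponent $c$ *independent of $\delta$*.
- A quantity is *negligible* if its norm is $O(\varepsilon^N)$ for every $N$. We write $a\approx b$ if $a-b$ is negligible.

Multiplicative constants may depend on $\delta$, but never on $\Lambda$, $\varepsilon$, the sites or the times. Since $|\Gamma|\le C\varepsilon^{-2d}$, a sum over $\Gamma$ of negligible terms is negligible.

Fix a real $\theta_0\in C_c^\infty(\mathbb R)$ with $\theta_0(v)=v$ on $[-1,1]$, and let $\theta(v)=\ell\theta_0(v/\ell)$. Set $\bar q_x=\theta(q_x)$ for $x\in\Gamma$, and $\bar q_x=0$ otherwise. Define $\bar Q_x$ and $\bar P_x$ in the same way, and set
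$$\bar H(t)=\frac{\chi(t)}2\sum_x\bar P_x^2+U(\bar Q)+H_e(\bar Q),\qquad(\bar\iota\phi)(q)=\phi(q)\Omega(\bar q).$$
All the electrons are kept, so (H2) still applies to $H_e(\bar q)$.

Estimate (2.3) has two consequences. First, if $\phi$ has bounded moments, then $(Q_y-\bar Q_y)\phi\approx0$ for $y\in\Gamma$. Hence, for $A'$ of norm $\prec1$ supported in $B(0,L/2)$,
$$\langle A'\rangle_{\iota\phi}\approx\langle A'\rangle_{\bar\iota\phi}.\tag{3.1}$$
Second, let $A'$ have norm $\prec1$ and support $X$. Replacing $\bar q_y$ by $0$ outside $X^\ell$ in the definition of $\bar\iota$, we get
$$\bar\iota^*A'\bar\iota\approx\text{a nuclear operator supported in }X^\ell.\tag{3.2}$$

**Proposition 3.2.** *Let $\bar\psi_t$ solve $i\varepsilon\partial_t\bar\psi_t=\bar H(t)\bar\psi_t$ with $\bar\psi_0=\bar\iota\phi$. Then $\langle A\rangle_{\psi_t}\approx\langle A\rangle_{\bar\psi_t}$.*

*Proof.* Let $A_s=\bar{\mathcal U}(t,s)^*A\,\bar{\mathcal U}(t,s)$, where $\bar{\mathcal U}$ is the propagator of $\bar H$. Write $H-\bar H=\sum_yD_y$, with $D_y$ symmetric and supported in $B(y,r_0)$. The moment bounds give
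$$\|D_y\psi_s\|\le C\ \text{ for all }y,\qquad D_y\psi_s\approx0\ \text{ for }|y|\le L-r_0.\tag{3.3}$$
We have
$$\frac d{ds}\langle A_s\rangle_{\psi_s}=\frac i\varepsilon\sum_y\langle[D_y,A_s]\rangle_{\psi_s}.$$
The terms with $|y|\le L-r_0$ are negligible. For the others, (LR) approximates $A_s$ by an operator supported in $B(0,|y|/2)$, with an error $C\exp(C\ell^2/\varepsilon-|y|/C)$. These errors have a negligible sum, since $\ell^2/\varepsilon\le\varepsilon^{-3/2}$. Thus
$$\langle A\rangle_{\psi_t}\approx\langle A_0\rangle_{\iota\phi}.\tag{3.4}$$
By (LR) again, $A_0$ is supported in $B(0,L/2)$ up to a negligible error, and (3.1) concludes. ∎

## 4. Commutators with the positions and momenta.

For $y\in\Gamma$, let $\bar q^{\,y}$ equal $\bar q$ in $B(y,\ell)$ and $0$ elsewhere, and set
$$e_y(q)=\bar q_y\int_0^1(\partial_yE)(\sigma\bar q^{\,y})\,d\sigma.$$
By (2.2), $E(\bar q)\approx E(0)+\sum_ye_y(q)$ uniformly in $q$. We define the nuclear Hamiltonian
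$$K(t)=E(0)+\sum_{x\in\Gamma}K_x(t),\qquad K_x=\frac\chi2\bar P_x^2+\frac12\sum_yu_{xy}\bar Q_x\bar Q_y+e_x(Q).\tag{4.1}$$
It acts only on the nuclei of $\Gamma$, and $K_x$ is supported in $B(x,\ell)$.

We denote by $\nabla^\alpha$ a product of $|\alpha|$ derivations chosen among the $\frac i\varepsilon[Q_y,\cdot\,]$ and $\frac i\varepsilon[P_y,\cdot\,]$. For a bounded operator $w$, we set
$$|w|_y=\|[Q_y,w]\|+\|[P_y,w]\|.$$
The next result replaces the Fourier hypotheses of [A-L-N].

**Proposition 4.1.** *For each $\alpha$ one has $\|\nabla^\alpha K_x\|\prec1$. For every bounded operator $w$ on $\mathcal H$,*
$$\|[\nabla^\alpha K_x,w]\|\prec\max_{y\in B(x,\ell)}|w|_y.\tag{4.2}$$
*The same holds for the time derivatives of $K_x$.*

*Proof.* If $V_1,\dots,V_j$ are commuting self-adjoint operators, Duhamel's formula for $e^{i\xi\cdot V}$ gives
$$\Big\|\Big[\int\widehat F(\xi)e^{i\xi\cdot V}d\xi,\,w\Big]\Big\|\le\sum_k\|[V_k,w]\|\int|\xi_k|\,\|\widehat F(\xi)\|\,d\xi,\tag{4.3}$$
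provided the $\widehat F(\xi)$ commute with $w$. This handles the first two terms of $K_x$.

For $e_x$, introduce a second copy $\mathcal E'$ of $\mathcal E$, on which $w$ acts trivially. Call a function $F(q)$ with values in $\mathcal L(\mathcal E')$ *tame* if, for every $\alpha$,
$$\|\partial^\alpha F(Q)\|\prec1,\qquad\|[\partial^\alpha F(Q),w]\|\prec\max_{y\in B(x,\ell)}|w|_y.$$
Products of two tame functions, and sums of $\prec1$ of them, are tame.

Suppose that $\Phi_s(q)$ is self-adjoint, and tame up to a matrix independent of $q$. Let $\mathcal T(s,s')$ be the propagator of $\partial_s\mathcal T=i\Phi_s\mathcal T$. By unitarity,
$$\|[\mathcal T(s,s'),w]\|\le\Big|\int_{s'}^s\|[\Phi_\sigma(Q),w]\|\,d\sigma\Big|.$$
Each $\partial^\alpha\mathcal T$ is a sum of iterated integrals of products of propagators and derivatives of $\Phi$. Hence $\mathcal T(s,0)$ is tame, with bounds polynomial in $s$.

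Let $\sigma\in[0,1]$. Each $H_z$ depends on a bounded number of variables, and $|\bar q_y|\le C\ell$. We may cut $H_z$ off at that scale and apply (4.3), with $V_k=\sigma\bar Q_{y_k}$. This shows that $H_z(\sigma\bar q^{\,x})$ and $(\partial_yH_z)(\sigma\bar q^{\,x})$ are tame. Therefore $H_e(\sigma\bar q^{\,x})-H_e(0)$, which has $\prec1$ terms, is tame. By the preceding paragraph and the decay of $W$, so is $\Xi_y(\sigma\bar q^{\,x})$.

Now let $\mathcal T_\sigma$ be the propagator, starting from $\sigma=0$, of
$$\Phi_\sigma=\sum_{y\in B(x,\ell)}\bar q_y\,\Xi_y(\sigma\bar q^{\,x}).$$
It is tame, and $\Omega(\sigma\bar q^{\,x})=\mathcal T_\sigma\Omega(0)$ by proposition 2.1. Thus
$$e_x(q)=\int_0^1\big\langle\Omega(0),\ \bar q_x\,\mathcal T_\sigma^*\,(\partial_xH_e)(\sigma\bar q^{\,x})\,\mathcal T_\sigma\,\Omega(0)\big\rangle_{\mathcal E'}\,d\sigma.$$
This is the expectation of a tame function in a fixed unit vector, so $e_x$ is tame. ∎

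Let $u_K(t,s)$ be the propagator of $i\varepsilon\partial_t=K(t)$, and set $\alpha_{t,s}(a)=u_K(t,s)^*a\,u_K(t,s)$. We call an operator *localized* if its norm is $\prec1$ and if, up to a negligible error, it is supported in a ball $B(0,r)$ with $r\prec1$.

**Proposition 4.2.** *If $a$ is a localized nuclear operator, so is $\alpha_{t,s}(a)$, uniformly for $0\le s\le t\le T$.*

*First step.* Fix $y$ and $s$, and let $w=K_y(s)$. Following [A-L-N], we consider
$$c_x(t)=\|[\alpha_{t,s}(Q_x),w]\|+\|[\alpha_{t,s}(P_x),w]\|=|\alpha_{t,s}^{-1}(w)|_x.$$
For $Z=Q_x$ or $P_x$, we have
$$\alpha_{t,s}(Z)=Z+\sum_{|x'-x|\le\ell}\int_s^t\alpha_{\sigma,s}\Big(\frac i\varepsilon[K_{x'}(\sigma),Z]\Big)d\sigma.$$
The integrands are bounded, so $c_x(t)$ is finite. Apply (4.2) with $|\alpha|=1$ to the operator $\alpha_{\sigma,s}^{-1}(w)$. For some $\lambda$ with $1\le\lambda\prec1$, we obtain the closed system
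$$c_x(t)\le\lambda\,\mathbf 1_{|x-y|\le\ell}+\lambda\int_s^t\max_{|x'-x|\le2\ell}c_{x'}(\sigma)\,d\sigma.$$
It contains no factor $\varepsilon^{-1}$. Gronwall's lemma for $\max_xe^{|x-y|/\ell}c_x(t)$ gives
$$c_x(t)\le e\lambda\exp\big(e^2\lambda T-|x-y|/\ell\big).$$
Using (4.2) once more, we conclude that
$$[\alpha_{t,s}(K_x(t)),K_y(s)]\approx0\qquad\text{if }|x-y|\ge\lambda\ell^2.\tag{4.4}$$

*Second step.* We may assume that $a$ is supported in $B(0,r)$, with $r\prec1$. Let $K'$ be the sum of the $K_x$ with $|x|\le r+\ell$, and let $|y|>r+\ell+\lambda\ell^2$. The commutator $C(t)=[\alpha_{t,s}(a),w]$ vanishes at $t=s$. Jacobi's identity gives
$$\dot C=\frac i\varepsilon[\alpha_{t,s}(K'),C]+\frac i\varepsilon\big[[\alpha_{t,s}(K'),w],\alpha_{t,s}(a)\big].$$
The first term generates a unitary conjugation, and the second is negligible by (4.4). Hence $[\alpha_{t,s}(a),K_y(s)]\approx0$ for all these $y$. By Duhamel's formula, deleting the corresponding $K_y$ from $K$ changes $\alpha_{t,s}(a)$ by at most
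$$\frac1\varepsilon\int_s^t\sum_y\|[K_y(\sigma),\alpha_{t,\sigma}(a)]\|\,d\sigma\approx0.$$
The remaining terms are supported in a ball of radius $\prec1$. ∎

**Proposition 4.3.** *If $a$ is a localized nuclear operator and $\delta$ is small enough, then $\langle a\rangle_{\phi_t}\approx\langle\alpha_{t,0}(a)\rangle_\phi$.*

*Proof.* We may assume that $a$ is supported in $\Gamma$. Then so is $a_s=\alpha_{t,s}(a)$. By proposition 4.2, $a_s\approx a'_s$ with $a'_s$ supported in $B(0,L/4)$. We must show that $\langle[h-K,a_s]\rangle_{\phi_s}\approx0$. We have
$$h-K\approx\sum_y\big(D'_y+(Q_y-\bar Q_y)g_y(Q)\big),\qquad g_y(q)=\int_0^1(\partial_yE)(\bar q+\sigma(q-\bar q))\,d\sigma,$$
where $D'_y$ comes from the quadratic terms and is supported in $B(y,r_0)$. The summands satisfy (3.3) with $\phi_s$ in place of $\psi_s$. Those with $|y|\le L-r_0$ are therefore negligible, and in those with $L-r_0<|y|\le2L$ we may replace $a_s$ by $a'_s$.

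In each remaining term, the observable is now supported in a set $Y\subset\Gamma$ at distance at least $|y|/2$ from $y$. It commutes with $D'_y$. By (2.2), setting to $0$ the variables indexed by $Y$ changes $g_y$ by at most $C_N|y|^{-N}\sum_{x\in Y}|q_x|$. After this change the commutator vanishes. The term is thus $O(L^d|y|^{-N})$, and the sum over $|y|>L-r_0$ is negligible. ∎

## 5. Decoupling of the electrons.

Write $\bar H=K+G$, so that
$$G=H_e(\bar Q)-E(0)-\sum_ye_y(Q)\ \approx\ G_0:=H_e(\bar Q)-E(\bar Q).$$
The projection on the kernel of $G_0$ is $\Pi=\bar\iota\,\bar\iota^*$, and the rest of its spectrum lies in $[g,\infty[$. For bounded $Y$, set
$$\mathcal I_0(Y)=\int W(s)e^{isG_0}Ye^{-isG_0}ds.$$
This map commutes with $[G_0,\cdot\,]$. By (2.1), $\mathcal I_0(Y)\Pi=iG_0^{-1}(1-\Pi)Y\Pi$. Hence
$$\Pi\,\mathcal I_0(Y)\,\Pi=0,\qquad\big(Y+i[G_0,\mathcal I_0(Y)]\big)\Pi=\Pi Y\Pi.\tag{5.1}$$

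*A class of interactions.* We use a semiclassical version of the algebras $\mathcal W_k$ of [A-L-N]. Let $\mathfrak S$ be the class of sums $S=\sum_{x\in\Gamma}S_x(t)$ with the following properties.

- Each $S_x$ is self-adjoint and supported in $B(x,r)$, with $r\prec1$.
- Each $S_x$ is norm-smooth in $t$ and under phase space translations, and $\|\partial_t^j\nabla^\alpha S_x\|\prec1$ for all $j$ and $\alpha$.

In particular $\|S\|\prec L^d$.

**Proposition 5.1.** *If $S,S'\in\mathfrak S$, then $\mathfrak S$ contains*
$$\dot S,\qquad i[S,S'],\qquad i[G,S],\qquad\frac i\varepsilon[K,S],\qquad\frac i\varepsilon[G,K].$$
*Moreover, there is $\mathcal I(S)\in\mathfrak S$, vanishing at the times when all the $S_x$ vanish, such that*
$$\mathcal I(S)\approx\mathcal I_0(S),\qquad[G,\mathcal I(S)]\approx[G_0,\mathcal I_0(S)].\tag{5.2}$$

*Proof.* A local term meets only $\prec1$ other local terms, so the first three assertions follow from Leibniz's rule. For the fourth, (4.2) gives
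$$\|[\nabla^\alpha K_y,\nabla^\beta S_x]\|\prec\max_z|\nabla^\beta S_x|_z\prec\varepsilon,$$
and likewise with time derivatives. The fifth is proved in the same way, with the local terms of $G$ in place of $S_x$.

Let $G^x$ be the sum of the local terms of $G$ supported in $B(x,\varrho)$, and set
$$\mathcal I(S)=\sum_x\int_{|s|\le\ell}W(s)\,e^{isG^x}S_xe^{-isG^x}ds.$$
If $\varrho\prec1$, Duhamel's formula for $\nabla^\alpha e^{isG^x}$ shows that $\mathcal I(S)\in\mathfrak S$. By (LR), we can choose $\varrho\prec1$, with $\varrho>4\ell$, so that the following holds for $|s|\le\ell$. Up to negligible errors, the evolutions of $S_x$ under $G$ and under $G^x$ coincide and are supported in $B(x,\varrho/2)$. The same is true for $[G,S_x]=[G^x,S_x]$.

Since $G\approx G_0$ and $\int_{|s|>\ell}|W|\approx0$, the first relation in (5.2) follows. For the second, only $\prec1$ local terms of $G-G^x$ meet $B(x,\varrho)$, and none meets $B(x,\varrho/2)$. Hence
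$$[G,e^{isG^x}S_xe^{-isG^x}]\approx e^{isG^x}[G,S_x]e^{-isG^x}\approx e^{isG_0}[G_0,S_x]e^{-isG_0}.$$
It remains to integrate against $W$, using $\|[G_0,S_x]\|\prec1$ for $|s|>\ell$. ∎

Thus $[K,\cdot\,]$ gains a factor $\varepsilon$ on $\mathfrak S$, as $\varepsilon\partial_t$ does. This lets us perform an expansion of the kind used in [B-D-F] and [TE].

**Proposition 5.2.** *Let $m\ge3$. There are $S_1,\dots,S_{m-1}\in\mathfrak S$ and a self-adjoint nuclear Hamiltonian*
$$h_{\rm eff}=K+\varepsilon^2w,\qquad w=\sum_{x\in\Gamma}w_x(t),$$
*with the following properties. One has $\|w_x\|\prec1$, and up to a negligible error $w_x$ is supported in $B(x,r)$ with $r\prec1$. If $u_{\rm eff}$ is the propagator of $h_{\rm eff}$ and $\mathcal V=e^{i\varepsilon S_1}\cdots e^{i\varepsilon^{m-1}S_{m-1}}$, then*
$$\|\bar\psi_t-\mathcal V(t)\,\bar\iota\,u_{\rm eff}(t,0)\phi\|\prec\varepsilon^{m-1-2d}.\tag{5.3}$$

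*First step.* Set $R_1=-\mathcal I(\frac i\varepsilon[G,K])$. Given $R_1,\dots,R_j\in\mathfrak S$, we put $S_k=\mathcal I(R_k)$ and
$$H^{(j)}=G+(K-\varepsilon R_1)+\sum_{k<j}\varepsilon^k\big(R_k+i[G,S_k]\big)+\varepsilon^jR_j.$$
In particular $H^{(1)}=\bar H$. The substitution $\Psi=e^{i\varepsilon^jS_j}\Psi'$ transforms the Hamiltonian $H^{(j)}$ into
$$H^{(j)}+\int_0^{\varepsilon^j}e^{-i\sigma S_j}\big(i[H^{(j)},S_j]+\varepsilon\dot S_j\big)e^{i\sigma S_j}d\sigma.$$
By proposition 5.1, the expression in parentheses belongs to $i[G,S_j]+\varepsilon\mathfrak S$. Expand the conjugation by Taylor's formula to order $m$. All the iterated commutators belong to $\mathfrak S$. The transformed Hamiltonian is therefore $H^{(j+1)}$, for some $R_{j+1}\in\mathfrak S$, up to an error of norm $\prec\varepsilon^mL^d$. Later substitutions only conjugate this error.

Consequently $\mathcal V^*\bar\psi_t$ evolves under $H^{(m)}$, up to an error $\prec\varepsilon^mL^d$ in the Hamiltonian. For $t\le0$, each $K_x$ is a scalar function of $Q$ and commutes with $G$. All the $R_j$ and $S_j$ then vanish, so $\mathcal V(0)=1$.

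*Second step.* From (5.1) and (5.2),
$$G\Pi\approx0,\qquad(K-\varepsilon R_1)\Pi\approx\Pi K\Pi,$$
$$(R_k+i[G,S_k])\Pi\approx\Pi R_k\Pi,\qquad\Pi R_1\Pi\approx0.$$
Define
$$h_{\rm eff}=\bar\iota^*\Big(K+\sum_{k=2}^{m-1}\varepsilon^kR_k\Big)\bar\iota.$$
Then $\|H^{(m)}\bar\iota-\bar\iota\,h_{\rm eff}\|\prec\varepsilon^mL^d$, and Duhamel's formula gives (5.3).

*Third step.* We take
$$w_x=\varepsilon^{-2}(\bar\iota^*K_x\bar\iota-K_x)+\sum_{k=2}^{m-1}\varepsilon^{k-2}\,\bar\iota^*R_{k,x}\bar\iota.$$
The support property follows from (3.2). Only the kinetic term contributes to $\bar\iota^*K_x\bar\iota-K_x$. Let $q'$ be obtained from $q$ by adding $\varepsilon\xi$ to $q_x$. Then
$$\bar\iota^*e^{i\xi P_x}\bar\iota=\langle\Omega(\bar q),\Omega(\overline{q'})\rangle\,e^{i\xi P_x}.$$
The scalar product is real, so it equals
$$1-\tfrac12\|\Omega(\bar q)-\Omega(\overline{q'})\|^2=1+O(\varepsilon^2\xi^2).$$
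Integration against the Fourier transform of $\theta^2$ gives $\|w_x\|\prec1$. ∎

## 6. Local observables and the sound cone.

**Proposition 6.1.** *Let $n\ge1$, let $\delta$ be small enough, and set $a_0=\bar\iota^*A\bar\iota$. There is a localized nuclear operator $b_t$, independent of $\phi$, such that*
$$\langle A\rangle_{\psi_t}=\langle\alpha_{t,0}(a_0)+\varepsilon b_t\rangle_\phi+O(\varepsilon^n).\tag{6.1}$$

*Proof.* Take $m=n+2d+2$, and let $\alpha^{\rm eff}$ be the Heisenberg evolution of $h_{\rm eff}$. Propositions 3.2 and 5.2 give
$$\langle A\rangle_{\psi_t}=\big\langle\alpha^{\rm eff}_{t,0}\big(\bar\iota^*\mathcal V(t)^*A\,\mathcal V(t)\,\bar\iota\big)\big\rangle_\phi+O(\varepsilon^n).\tag{6.2}$$
Expand $\mathcal V^*A\mathcal V$ by Taylor's formula up to order $\varepsilon^m$. Then iterate $m$ times the identity
$$\alpha^{\rm eff}_{t,0}(a)=\alpha_{t,0}(a)+i\varepsilon\int_0^t\alpha^{\rm eff}_{s,0}\big([w(s),\alpha_{t,s}(a)]\big)ds.\tag{6.3}$$
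The four operations
$$[S_j,\cdot\,],\qquad\bar\iota^*(\cdot)\bar\iota,\qquad[w,\cdot\,],\qquad\alpha_{t,s}$$
preserve localized operators, by (3.2) and propositions 4.2 and 5.2. Every coefficient of the expansion is therefore localized. The remainders are integrals of unitary conjugates or compressions of localized operators, and have norm $\prec\varepsilon^m$. The term of order zero is $\alpha_{t,0}(a_0)$. ∎

*Proof of theorem 1.1.* Take $n=1$. By proposition 4.3 and (3.1),
$$\langle\alpha_{t,0}(a_0)\rangle_\phi\approx\langle a_0\rangle_{\phi_t}=\langle A\rangle_{\bar\iota\phi_t}\approx\langle A\rangle_{\iota\phi_t}.$$
Moreover $\varepsilon\|b_t\|\le C\varepsilon^{1-c\delta}$, with $c$ independent of $\delta$. We choose $\delta$ so that $c\delta\le\kappa$. ∎

*Proof of theorem 1.3.* Up to a negligible error, the operator on the right of (6.1) is supported in a ball of radius $C\varepsilon^{-c\delta}$. Choose $\delta$ so that $c\delta<\kappa$. For small $\varepsilon$, the states $\phi$ and $\phi'$ agree on that ball. ∎

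## 7. Classical motion of the nuclei.

*Proof of theorem 1.2.* Fix $\rho_1\in\,]\rho,\rho'[$. Let $\vartheta\in C_c^\infty(\mathbb R)$ take its values in $]-\rho',\rho'[$ and be the identity on $[-\rho_1,\rho_1]$. The Hamiltonian $H_e^\sharp(q)=H_e((\vartheta(q_x))_x)$ satisfies (H1)–(H3). For small $\varepsilon$, the modification changes neither the trajectory $z(t)$ nor the vector $\iota\phi$. In the first two steps, all objects refer to the modified model, whose full solution is denoted by $\psi^\sharp_t$.

*First step.* By (2.2), proposition 3.1(b) applies to $h$. With the data (1.6), it gives
$$\|(Q_x-q_x(t))\phi_t\|+\|(P_x-p_x(t))\phi_t\|\le C\sqrt\varepsilon.$$
Since $\|\partial_x\Omega\|\le C$, the same holds for $\iota\phi_t$. Use (2.3), with the identity and the constant family $q(t)$, for the electronic observable. We obtain the asserted estimate with $\iota\phi_t$ in place of $\psi_t$. Theorem 1.1 transfers it to $\psi_t^\sharp$.

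*Second step.* We show that, for all $n$ and $x$,
$$\big\langle\mathbf 1_{|Q_x|>\rho_1}\big\rangle_{\psi^\sharp_t}\le C_n\varepsilon^n.\tag{7.1}$$
We may take $x=0$ and $A=\mathbf 1_{|Q_0|>\rho_1}$. The Hamiltonian
$$K^0=\frac\chi2\sum_y\bar P_y^2+(U+E)(\bar Q)\approx K$$
satisfies the hypotheses of proposition 3.1(b), because $|\theta^{(j)}|\le C_j\ell^{1-j}$. Let $z^0(t)$ be its classical trajectory starting from $z(0)$.

The trajectory $z(t)$ is bounded at each site. By (2.2), it solves the equations of $K^0$ up to a defect which is $O(\langle L-|y|\rangle^{-1})$ at $y\in\Gamma$, and $O(1)$ elsewhere. Gronwall's lemma in the norm $\max_y\langle y\rangle^{-1}|z_y|$ gives $|z^0_0(t)-z_0(t)|\le C/L$. Let $N_y(t)$ be the operators of proposition 3.1(b) centered at $z^0(t)$. For small $\varepsilon$, it follows that
$$\|A\Psi\|\le C_k\|N_0(t)^k\Psi\|\qquad\text{for all }k.\tag{7.2}$$

Say that $\Psi$ is *concentrated at time $t$* if there is a number $b$, independent of $k$ and $\delta$, such that $\max_y\|N_y(t)^k\Psi\|\prec\varepsilon^{k-b}$ for all $k\ge0$. The vector $\phi$ is concentrated at time $0$, and the propagator of $K^0$ transports this property in time. The operators $S_j$, $R_j$, $K-E(0)$, $\bar\iota$ and $\bar\iota^*$ preserve it, because their $j'$-fold commutators with $Q_y$ and $P_y$ are $\prec\varepsilon^{j'}L^d$. Hence $w$ preserves it too.

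Expand (6.2) as in section 6, write out the commutators, and replace $K$ by $K^0$ in the propagators. Up to $O(\varepsilon^n)$, we get a finite sum of time integrals of terms $\langle\Psi_1,A\Psi_2\rangle$, with $\Psi_1,\Psi_2$ concentrated at time $t$. By (7.2), each term is $\prec\varepsilon^{k-2b}$. Taking first $k$ large and then $\delta$ small proves (7.1).

*Third step.* Now let $\bar H$ and $A_s$ be built from the original $H_e$, for an arbitrary local observable $A$. The proof of (3.4) uses only (H1) and (3.3). It therefore applies to the original solution $\psi_t$. By (7.1), the local terms of $H^\sharp-\bar H$ also satisfy (3.3) on $\psi_s^\sharp$. Thus
$$\langle A\rangle_{\psi_t}\approx\langle A_0\rangle_{\iota\phi}\approx\langle A\rangle_{\psi_t^\sharp},$$
and the first step concludes. ∎

## Appendix. Sudden release. Proof of theorem 1.4.

A sudden release creates an electronic wave of amplitude $\varepsilon$ at each site. We choose the nuclear velocities so that this wave focuses at the origin.

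*The model.* Put a spin $1/2$ at each site of a cube $\Lambda\subset\mathbb Z^3$. Set
$$n_x=\sigma_x^+\sigma_x^-,\qquad\mathcal N=\sum_xn_x,\qquad X_x=\sigma_x^++\sigma_x^-,\qquad Y_x=-i(\sigma_x^+-\sigma_x^-).$$
Let $\Omega_0$ be the state with $\mathcal N=0$, and let $\omega$ be $7$ plus the adjacency matrix of $\Lambda$. We take $U=0$ and
$$H_e(q)=\mathcal R(q)H_0\mathcal R(q)^*,\qquad H_0=\sum_{x,y}\omega_{xy}\sigma_x^+\sigma_y^-,\qquad\mathcal R(q)=\prod_xe^{iq_xY_x}.$$
These matrices are real, and $H_0\ge\mathcal N$ because $\omega\ge1$. So (H1)–(H3) hold, with $E=0$.

Take $A=Y_0$. It commutes with $\mathcal R$, and $\langle A\rangle_{\iota\phi_t}=0$. Since $\mathcal R^*P_x\mathcal R=P_x+\varepsilon Y_x$, the momenta are conserved after conjugation by $\mathcal R$. With $\tau=t/\varepsilon$, the expectation $\langle A\rangle_{\psi_t}$ is the average, over the momentum distribution of $\phi$, of
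$$\langle Y_0\rangle_{\exp(-i\tau H_p)\Omega_0},\qquad H_p=H_0+\varepsilon\sum_xp_xY_x.\tag{A.1}$$

*The data.* Let $\tau\to\infty$ with $7\tau\in\pi/4+\pi\mathbb Z$. Take $\varepsilon=\tau^{-3/2}$ and $\Lambda=B(0,20\tau)$. Then $t=\tau^{-1/2}\to0$ and $|\Lambda|\le C\varepsilon^{-2}$. On the infinite lattice,
$$(\cos(\tau\omega)\delta_0)_x=\pm2^{-1/2}\prod_{j=1}^3J_{x_j}(2\tau),$$
where the $J_k$ are Bessel functions. By the exponential series for the adjacency matrix, restriction to $\Lambda$ changes this vector by $o(1)$ in $\ell^2$.

Let $v$ be the restriction of the infinite-lattice vector to $B(0,\tau)$. Stationary phase gives $|J_k(2\tau)|\le C\tau^{-1/2}$ for $|k|\le\tau$, and $\sum_{|k|\le\tau}J_k(2\tau)^2\to1/3$. Hence
$$\|v\|_\infty\le C\varepsilon,\qquad\|v\|_2^2\to1/54.$$
For a small fixed $\eta>0$, set $a=\eta v$, $p^0=\varepsilon^{-1}\omega a$, and
$$\phi(q)=\prod_x\pi^{-1/4}e^{ip_x^0q_x/\varepsilon-q_x^2/2}.$$
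This state is admissible. Its momentum is $p^0+\xi$, where $\|\xi\|_2^2$ has mean $\varepsilon^2|\Lambda|/2\le C$.

*The evolution.* Let $\mathcal D=\prod_xe^{ia_xX_x}$. We have
$$\mathcal D^*\sigma_x^-\mathcal D=\sigma_x^-+ia_x(1-2n_x)+O(\varepsilon^2),$$
$$\mathcal D^*Y_x\mathcal D=Y_x\cos2a_x-(1-2n_x)\sin2a_x.$$
Up to a constant, $\mathcal D^*H_{p^0}\mathcal D-H_0$ is a sum of monomials in $\sigma^\pm$ and $n$, each on one site or on two neighboring sites. The terms $-(\omega a)_xY_x$ and $\varepsilon p_x^0Y_x$ cancel. So the monomials containing a factor $n$ have coefficients $O(\varepsilon)$, and the others have coefficients $O(\varepsilon^2)$.

Apply Schur's test in the occupation basis, on the sector $\mathcal N=k$. For monomials containing $n$, each row and each column has at most $C(k+1)$ contributions. For each other type of monomial, one of these counts is at most $C(k+1)$ and the other is at most $C|\Lambda|$. Also $\|\sum_x\xi_x\sigma_x^\pm\|\le\|\xi\|_2\sqrt{k+1}$ on this sector. Thus, for a real constant $c_p$,
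$$\|(\mathcal D^*H_p\mathcal D-H_0-c_p)\Psi\|\le C\varepsilon(1+\|\xi\|_2)\,\|(\mathcal N+1)\Psi\|.$$

Now $H_0$ conserves $\mathcal N$, $\|(\mathcal N+1)\mathcal D^*\Omega_0\|\le C$, and $\varepsilon\tau\to0$. Duhamel's formula and (A.1) give
$$\langle A\rangle_{\psi_t}=\langle Y_0\rangle_{\exp(-i\tau H_0)\mathcal D^*\Omega_0}+o(1).$$
Finally, $\mathcal D^*\Omega_0=\Omega_0-i\sum_xa_x\sigma_x^+\Omega_0+O(\eta^2)$ in norm, and $H_0$ acts as $\omega$ on the sector $\mathcal N=1$. Therefore
$$\langle A\rangle_{\psi_t}=2(\cos(\tau\omega)a)_0+O(\eta^2)+o(1)=\frac\eta{27}+O(\eta^2)+o(1).$$
For small $\eta$, this stays bounded away from $0$. ∎
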